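# Uniformly bounded commutators with a self-adjoint or unitary factor in finite von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every element $a$ of a finite von Neumann algebra with zero center-valued trace is a commutator $[h,c]$ with $h$ self-adjoint and $\|h\|\,\|c\|\le 2^{54}\|a\|$. The factor $h$ may instead be taken unitary. In type II₁ algebras, one $h$ serves any $d$ such elements, with a constant depending only on $d$. As a consequence, Dixmier averaging holds at the optimal rate $1/n$ along the powers of one unitary.

## 1. Introduction

### Previous results

Dykema and Skripka [DS] asked whether every trace-zero element of a II₁ factor is a commutator $[b,c]=bc-cb$. They proved this for nilpotent elements, for normal elements with atomic distribution, and for normal elements of Wright factors. In the normal cases, their construction gives both a unitary factor and a universal norm bound.

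For general elements, the known results give either a normal factor or a universal bound.

* Wen, Fang and Yao [WFY] answered the question of [DS] affirmatively. They showed that finitely many trace-zero elements of a II₁ factor have zero diagonal blocks with respect to some finite partition of $1$. This yields a common self-adjoint factor, but no uniform norm bound.
* For traceless $a\in M_n(\mathbb C)$, Johnson, Ozawa and Schechtman [JOS] obtained $b$ normal and $\|b\|\|c\|\le K_\varepsilon n^\varepsilon\|a\|$. Ravichandran and Srivastava [RS] refined their method and obtained the constant $300e^{9\sqrt{\log n}}$.
* Shen, Wang and Zhi [SWZ], and Tran [Tr], proved a dimension-free bound for matrices with unrestricted factors. Wang [W] extended this to all finite von Neumann algebras, with a constant at most $2^{2^{2^{46}}}$. These proofs use non-unitary similarities and do not give a normal factor. Moreover, no dimension-free bound holds if one factor must be diagonal in a prescribed basis [SWZ].

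### New results

Write $\operatorname{ctr}$ for the center-valued trace.

**Theorem A.** *Let $M$ be a finite von Neumann algebra and let $a\in M$ satisfy $\operatorname{ctr}(a)=0$. There are a self-adjoint contraction $h$, a unitary $u$, and elements $c,x$ in $M$ such that*
$$a=[h,c]=uxu^*-x,\qquad \|c\|,\|x\|\le 2^{54}\|a\|.$$

Note that $uxu^*-x=[u,xu^*]$. To my knowledge, Theorem A is new already for matrices, even with "self-adjoint" weakened to "normal".

**Theorem B.** *Let $M$ be a von Neumann algebra of type II₁, and let $a_1,\dots,a_d\in M$ have zero center-valued trace. There are a self-adjoint contraction $h$, a unitary $u$, and elements $c_j,x_j$ in $M$ such that, for every $j$,*
$$a_j=[h,c_j]=ux_ju^*-x_j,\qquad \|c_j\|,\|x_j\|\le K_d\|a_j\|,$$
*where $K_d=2^{50d+1}((2d)!)^3$.*

**Corollary C.** *For $a$ as in Theorem A, there is a unitary $u\in M$ such that*
$$\Big\|\frac1n\sum_{k=0}^{n-1}u^kau^{-k}\Big\|\le\frac{2^{55}}n\|a\|\qquad\text{for all }n\ge1.$$
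*For every $n$ there are also projections $p_1,\dots,p_n$ with sum $1$ and $\|p_kap_k\|\le 2^{55}\|a\|/n$. In type II₁, both statements hold simultaneously for $d$ elements, with constant $2K_d$.*

For comparison, the optimal rate for paving matrices in a prescribed basis is $n^{-1/2}$; see [RS]. Section 9 shows that the rate $1/n$ is optimal, that both factors cannot always be normal, that Theorem B fails for matrices, and that its constant must grow with $d$. The constants above are not optimized.

### Method

We treat a tuple of self-adjoint elements and eliminate one entry at a time. The main step, Proposition 10, gives a partition into $L$ projections on which one entry compresses exactly to zero. The other compressions have trace zero, and the absolute values of all entries compress to norm $O(1/L)$. The number $L$ is not bounded, but Lemma 3 reassembles such blocks at a cost independent of $L$.

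Several ingredients have precedents. Assembly by scalar shifts comes from [JOS], and the Fourier solution of Sylvester equations from [BDM], as also used in [Tr]. Applying [DF] inside groups of eigenvectors follows [SWZ]. Fourier projections with exact traces, and the reduction to factors, appear in [W]. Lemma 7 uses the telescoping idea of [FH]. We do not use the main theorems of [WFY, SWZ, Tr, W] or the Kadison–Singer theorem.

## 2. Notation and tools

In Sections 2–7, $M$ is either $M_n=M_n(\mathbb C)$ or a II₁ factor. Its tracial state is $\tau$, and $\|x\|_1=\tau(|x|)$. The unnormalized matrix trace is $\operatorname{Tr}$. A result applied in a corner $pMp$ refers to the trace $\tau_p=\tau/\tau(p)$.

For $x=x^*$, let $\operatorname{osc}(x)$ be the diameter of its spectrum. This quantity is subadditive, and $\|x-\tau(x)\|\le\operatorname{osc}(x)$.

A *partition* is a finite family of nonzero orthogonal projections with sum $1$. For a finite set $F\subset M$, a projection $p$ is *$F$-balanced* if
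$$\tau(py)=\tau(p)\tau(y)\qquad(y\in F).$$
A partition is $F$-balanced if all its members are. If $p$ is $F$-balanced and $q\le p$ is $pFp$-balanced in $pMp$, then $q$ is $F$-balanced. We use this whenever we refine a partition.

A finite family of self-adjoint elements is *admissible* if $M$ is a II₁ factor, or if $M=M_n$ and the family has at most two members.

**Frames.** Fix a corner $\mathcal N=qMq$. A *frame* for a projection $p$ of trace $r\tau(q)$ is a family $v_1,\dots,v_r\in M$ with $v_k^*v_l=\delta_{kl}q$ and $\sum v_kv_k^*=p$. It identifies $pMp$ with $M_r(\mathcal N)$ by $y\mapsto(v_k^*yv_l)$. Frames for orthogonal projections can be concatenated.

**Slicing.** Let $x=x^*$ and $r\ge1$, with $r\mid n$ if $M=M_n$. Cut the spectral distribution of $x$ into $r$ consecutive pieces of equal mass, splitting eigenspaces if necessary. This gives a frame for $1$ in which
$$x=\operatorname{diag}(x_1,\dots,x_r),\qquad \min\operatorname{sp}(x_k)\ge\max\operatorname{sp}(x_{k+1}).$$
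In particular,
$$\sum_k\operatorname{osc}(x_k)\le\operatorname{osc}(x).\tag{1}$$
In the matrix case we take every $x_k$ diagonal, and write $\xi_{k,g}$ for the basis vector belonging to the $g$-th diagonal entry of $x_k$.

For $r=2$, call $e=\operatorname{diag}(1,0)$ an *upper half* for $x$. There is a real $\lambda$ with $(2e-1)(x-\lambda)=|x-\lambda|$. If $\tau(x)=0$, then $|\lambda|\le\|x-\lambda\|_1$, so
$$\tau((2e-1)x)=\|x-\lambda\|_1\ge\tfrac12\|x\|_1.\tag{2}$$

We use two known results.

**(DF)** *If $x,y\in M_n$ are self-adjoint and $t\ge0$, there is an orthonormal basis in which $x$ and $y$ have constant diagonals and every diagonal entry of $t$ is at most $2\tau(t)$.*

Indeed, by [DF, Proposition 2.13(b)], three traceless Hermitian matrices admit an orthonormal basis in which the first two have zero diagonal and the third has at most two nonzero diagonal entries. Apply this to $x-\tau(x)$, $y-\tau(y)$ and $t-\tau(t)$. The two exceptional entries of $t$ are nonnegative and have sum $2\tau(t)$.

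**(L)** *Let $\mathcal A$ be a maximal abelian subalgebra (masa) of a II₁ factor $M$, let $p\in\mathcal A$ be a projection, and let $F\subset M$ be finite. There is a projection $q\le p$ in $\mathcal A$ with $\tau(qy)=\frac12\tau(py)$ for all $y\in F\cup\{1\}$.*

This is Lyapunov's convexity theorem, applied to the nonatomic vector measure $q\mapsto(\tau(qy))_y$. The element $v=2q-p$ is then a self-adjoint unitary of $\mathcal Ap$ with $\tau(vy)=0$ for $y\in F$.

**Lemma 1.** *Let $M$ be a II₁ factor and $F\subset M$ finite. Let $x=x^*$ commute with a partition $(e_k)$. Suppose a partition $(p_j)$ satisfies $e_kp_je_k=\tau(p_j)e_k$ for all $j,k$. Then $(vp_jv^*)$ is $F$-balanced for some unitary $v$ commuting with $x$.*

*Proof.* Take a masa $\mathcal A$ containing $x$ and the $e_k$. By (L), choose successively self-adjoint unitaries $v_l\in\mathcal Ae_l$ such that
$$\tau(v_kp_jv_ly)=\tau(v_lp_jv_ky)=0$$
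for all $k<l$, all $j$ and all $y\in F$. For $v=\sum v_l$ we get $\tau(vp_jvy)=\sum_k\tau(v_kp_jv_ky)=\tau(p_j)\tau(y)$. ∎

**Lemma 2.** *Let $M=M_r(\mathcal N)$ be a II₁ factor, $F\subset M$ finite, and $x=\operatorname{diag}(x_1,\dots,x_r)$ self-adjoint. There is an $F$-balanced partition $p_1,\dots,p_r$ with $\tau(p_j)=1/r$ and $\|p_jxp_j\|=\frac1r\|\sum_kx_k\|$.*

*Proof.* Let $V_j$ be the column $r^{-1/2}(e^{2\pi\mathrm ijk/r})_{k=1}^r$. The projections $V_jV_j^*$ form a partition, their diagonal entries equal $1/r$, and $V_j^*xV_j=\frac1r\sum_kx_k$. Apply Lemma 1. ∎

## 3. Assembling blocks

**Lemma 3.** *Let $p_1,\dots,p_L$ be a partition, and let $h_k\in p_kMp_k$ be self-adjoint contractions. There is a self-adjoint contraction $h$, depending only on these data, with the following property. Suppose $a=a^*$, $-t\le a\le t$, and for every $k$,*
$$\|p_ktp_k\|\le\beta,\qquad p_kap_k=[h_k,c_k],\qquad c_k\in p_kMp_k,\quad\|c_k\|\le\gamma.$$
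*Then $a=[h,c]$ for some $c$ with $\|c\|\le\pi L(\beta+\gamma)$.*

*Proof.* Put $D=\sum_k(k-\frac{L+1}2)p_k$, $h_0=\sum_kh_k$ and $H=2\pi D+h_0$. Then $\|H\|\le\pi(L-1)+1\le\pi L$.

Write $\alpha_\theta(y)=e^{\mathrm i\theta D}ye^{-\mathrm i\theta D}$ and define
$$E(y)=\sum_kp_kyp_k=\frac1{2\pi}\int_0^{2\pi}\alpha_\theta(y)\,d\theta,$$
$$S(y)=\sum_{k\ne l}\frac{p_kyp_l}{k-l}=\frac{\mathrm i}{2\pi}\int_0^{2\pi}(\theta-\pi)\alpha_\theta(y)\,d\theta.$$
Then $\|S\|\le\pi/2$, $ES=0$ and $[D,S(y)]=y-E(y)$.

Since $-\pi t\le(\theta-\pi)a\le\pi t$, integration gives
$$-\pi E(t)\le-\mathrm iS(a)\le\pi E(t).$$
Hence $\|S(a)\|\le\pi\beta$.

The map $y\mapsto S([h_0,y])$ has norm at most $\pi$. By a Neumann series, the equation
$$2\pi y+S([h_0,y])=S(a)$$
therefore has a solution with $\|y\|\le\beta$. The equation forces $E(y)=0$, so $E([h_0,y])=[h_0,E(y)]=0$. Applying $[D,\cdot]$ to the equation gives $[H,y]=a-E(a)$.

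Also $[H,\sum c_k]=E(a)$. Take $h=H/(\pi L)$ and $c=\pi L(y+\sum c_k)$. ∎

## 4. Small compressions without cancellation

**Lemma 4.** *Let $F$ be admissible, $t\ge0$ and $N\ge1$, with $N\mid n$ if $M=M_n$. There is an $F$-balanced partition $f_1,\dots,f_N$ with*
$$\tau(f_k)=1/N,\qquad\|f_ktf_k\|\le2(\tau(t)+\|t\|/N).$$

*Proof.* Slice $t=\operatorname{diag}(t_1,\dots,t_N)$. The sum $\sum t_k$ has normalized trace $N\tau(t)$, so (1) gives
$$\Big\|\sum_kt_k\Big\|\le N\tau(t)+\|t\|.$$
In a II₁ factor, apply Lemma 2.

In $M_n$, each space $V_g=\operatorname{span}\{\xi_{k,g}:1\le k\le N\}$ reduces $t$, and $\operatorname{Tr}(t|_{V_g})\le N\tau(t)+\|t\|$. Apply (DF) to the compressions of $F$ and $t$ to each $V_g$. Let $f_k$ project onto the span of the $k$-th vectors of the resulting bases. Then $\operatorname{Tr}(f_ky)=\operatorname{Tr}(y)/N$ for $y\in F$. The compression $f_ktf_k$ is diagonal, and its entries obey the stated bound. ∎

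**Lemma 5.** *Let $F$ be admissible, let $x\in F$ have trace zero, and let $t\ge0$. Let $N\ge1$, with $2N\mid n$ if $M=M_n$. There is an $F$-balanced partition $f_1,\dots,f_N$ with $\tau(f_k)=1/N$ and*
$$\|f_ktf_k\|\le4(\tau(t)+\|t\|/N),\qquad \tau_{f_k}(|f_kxf_k|)\ge\tfrac12\|x\|_1.$$

*Proof.* Let $e$ be an upper half for $x$. Apply Lemma 4 to the compressions of $F$ and $t$ by $e$ and by $1-e$. This gives projections $f_k^+\le e$ and $f_k^-\le1-e$. Their sum $f_k$ is $F$-balanced and has trace $1/N$. Moreover,
$$\|f_ktf_k\|=\|t^{1/2}f_kt^{1/2}\|\le\|f_k^+tf_k^+\|+\|f_k^-tf_k^-\|\le4(\tau(t)+\|t\|/N).$$
Finally, by (2),
$$\tau_{f_k}(|f_kxf_k|)\ge N\tau((f_k^+-f_k^-)x)=\tau((2e-1)x)\ge\tfrac12\|x\|_1.\qquad∎$$

Lemma 5 will produce blocks on which $\|x\|_1$ is comparable to $\|x\|$. The next two sections show that such an $x$ compresses exactly to zero on a balanced partition of bounded size.

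## 5. Exact vanishing for matrices

**Proposition 6.** *Let $r\ge1$ and $12r\mid n$. Let $x,y\in M_n$ be self-adjoint and traceless, with $\|x\|\le1$ and $\|x\|_1\ge4/r$. There is a partition into $12r$ projections $p$ satisfying $pxp=0$ and $\operatorname{Tr}(py)=0$.*

*Proof.* Write $n=2rm$, so that $6\mid m$.

*Step 1: a block tridiagonal form with traceless diagonal blocks.* Slice $x=\operatorname{diag}(x_1,\dots,x_{2r})$. For $1\le g\le m$, let $U_g$ and $W_g$ be the $g$-th diagonal entries of $x_1+\dots+x_r$ and $x_{r+1}+\dots+x_{2r}$, respectively. By (2), the mean of $U_g-W_g$ is at least $r\|x\|_1\ge4$. By (1), the oscillations of the sequences $(U_g)$ and $(W_g)$ add up to at most $2$. Hence
$$U_g-W_{g'}\ge2\qquad\text{for all }g,g'.\tag{3}$$

The numbers $z_g=U_g+W_g$ have sum zero and differ from each other by at most $2$. We can relabel the indices $g$ so that every partial sum $s_g=z_1+\dots+z_g$ lies in $[0,2]$. To do so, let $s$ be the current sum, and append an unused negative term whenever this keeps the sum nonnegative. Suppose this is impossible but a negative term $z'$ remains. The unused terms have sum $-s>z'$, so a positive term $z$ remains, and we append it; then $s+z<z-z'\le2$. If no negative term remains, all unused terms are zero. Note that $s_0=s_m=0$.

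For $g<m$, use (3) to choose $\theta_g$ with
$$\sin^2\theta_g\,(U_g-W_{g+1})=s_g.$$
For each $k\le r$, rotate the pair of basis vectors $(\xi_{k,g},\xi_{r+k,g+1})$ through the angle $\theta_g$. All these pairs are disjoint. Let $P_g$ project onto the span of the $2r$ new vectors with second index $g$. The old vectors were eigenvectors of $x$, so
$$\operatorname{Tr}(P_gx)=z_g-s_g+s_{g-1}=0,\qquad P_gxP_{g'}=0\quad(|g-g'|\ge2).$$

*Step 2: balancing $y$.* For $1\le j\le m/2$, choose a partial isometry $v_j$ from $P_{2j}$ onto $P_{2j-1}$. Multiply it by a scalar of modulus one so that $\operatorname{Re}\operatorname{Tr}(v_jx)=0$. For $0\le\theta\le\pi/2$, the projection
$$R_j(\theta)=\cos^2\theta\,P_{2j}+\sin^2\theta\,P_{2j-1}+\sin\theta\cos\theta\,(v_j+v_j^*)$$
has rank $2r$ and satisfies $\operatorname{Tr}(R_j(\theta)x)=0$. Taken successively for $j=1,\dots,m/2$, the projections
$$Q=\sum_{l<j}P_{2l-1}+R_j(\theta)+\sum_{l>j}P_{2l}$$
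form a continuous path from $\sum_lP_{2l}$ to its complement. Since $\operatorname{Tr}y=0$, we can fix $j$ and $\theta$ with $\operatorname{Tr}(Qy)=0$.

*Step 3: the partition.* Let $Q'$ be either $Q$ or $1-Q$. Then $Q'=\sum_{l=1}^{m/2}E_l$, where $E_l\le P_{2l-1}+P_{2l}$ has rank $2r$ and $\operatorname{Tr}(E_lx)=0$. For $l\ne l'$ we have $E_lxE_{l'}=0$, unless both indices lie in $\{j-1,j,j+1\}$.

Group the $m/2$ indices into triples, with these exceptional indices in one triple. This writes $Q'xQ'$ as a direct sum of traceless blocks of size $6r$. By (DF), each block has a basis in which the compressions of $x$ and $y$ have constant diagonals.

For $1\le k\le 6r$, let $p_k$ project onto the span of the $k$-th vectors of these bases. Then $p_kxp_k=0$ and $\operatorname{Tr}(p_ky)=\operatorname{Tr}(Q'y)/(6r)=0$. The two choices of $Q'$ give $12r$ projections. ∎

## 6. Exact vanishing in II₁ factors

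**Lemma 7.** *A self-adjoint trace-zero element $b$ of a II₁ factor $\mathcal N$ can be written as*
$$b=\sum_{i=1}^4(z_i-u_iz_iu_i^*),$$
*with $u_i$ unitary, $z_i=z_i^*$ and $\|z_i\|\le\operatorname{osc}(b)$.*

*Proof.* Put $q_0=1$ and $b_0=b$. Choose mutually orthogonal projections $q_1,q_2,\dots$ with $\tau(q_k)=2^{-k}$. Given $b_k\in q_k\mathcal Nq_k$, let $e_k^+$ be an upper half for $b_k$ in this corner, and put $e_k^-=q_k-e_k^+$. Choose partial isometries $v_k^\pm$ from $e_k^\pm$ onto $q_{k+1}$, and set
$$b_{k+1}=\sum_\pm v_k^\pm b_k(v_k^\pm)^*.$$
Each $b_k$ has trace zero. By (1), its oscillation in $q_k\mathcal Nq_k$ is at most $\operatorname{osc}(b)$. Hence $\|b_k\|\le\operatorname{osc}(b)$ and $b_k\to0$ strongly. Therefore
$$b=\sum_\pm\sum_{k\ge0}\big(b_ke_k^\pm-v_k^\pm b_k(v_k^\pm)^*\big).$$

Fix a sign and one of the index sets $I=\{0\}$, $I=\{1,2,\dots\}$. The $v_k^\pm$ with $k\in I$ have orthogonal initial projections and orthogonal final projections. Their sum is thus a partial isometry, which extends to a unitary $u$ because $\mathcal N$ is finite. The corresponding part of the series equals $z-uzu^*$, where $z=\sum_{k\in I}b_ke_k^\pm$ has norm at most $\operatorname{osc}(b)$. ∎

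The next lemma creates eigenspaces by passing to two balanced corners.

**Lemma 8.** *Let $M$ be a II₁ factor, $x=x^*\in M$, and $F\subset M$ finite. There are an $F$-balanced partition $p_1,p_2$, projections $g_j\le p_j$, and a number $\lambda$ in the convex hull of $\operatorname{sp}(x)$ such that*
$$\tau(p_j)=\tfrac12,\qquad\tau(g_j)=\tfrac14,\qquad p_jxg_j=\lambda g_j.$$

*Proof.* Slicing in two gives $x-\lambda=\operatorname{diag}(a,-b)$ with $a,b\ge0$. The kernel projection of
$$\begin{pmatrix}a^{1/2}&-b^{1/2}\\0&0\end{pmatrix}$$
has trace at least $1/2$, and the quadratic form of $x-\lambda$ vanishes on this kernel. So some projection $g$ of trace $1/2$ satisfies $gxg=\lambda g$.

Put $\mathcal N=gMg$. In a finite algebra, the partial isometry in a polar decomposition extends to a unitary. We can therefore choose a frame in which
$$x=\begin{pmatrix}\lambda&w\\w&x'\end{pmatrix},\qquad w\ge0.$$
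Apply (L) in a masa of $\mathcal N$ containing $w$. This gives a projection $q$ commuting with $w$ such that $\tau_g(qy_{kk})=\frac12\tau_g(y_{kk})$ for $k=1,2$ and $y\in F\cup\{1\}$. Take
$$p_1=\operatorname{diag}(q,1-q),\quad p_2=1-p_1,\quad g_1=\operatorname{diag}(q,0),\quad g_2=\operatorname{diag}(1-q,0).\qquad∎$$

**Proposition 9.** *Let $M$ be a II₁ factor, $F\subset M$ finite, and $m\ge8$ an integer. Let $x=x^*$ satisfy $\tau(x)=0$, $\|x\|\le1$ and $\|x\|_1\ge8/m$. There is an $F$-balanced partition into $32m^2$ projections $p$ with $pxp=0$.*

*Proof.* Enlarge $F$ so that it contains $1$ and $x$.

*Step 1: two separated eigenvalues.* The positive and negative parts of $x$ each have trace at least $4/m$. Hence the spectral projections $e^\pm=1_{[2/m,1]}(\pm x)$ have trace at least $2/m$.

Apply Lemma 8 in the corners given by $e^+$, by $e^-$ and, if it is nonzero, by $1-e^+-e^-$. Adding the results gives an $F$-balanced partition $p_1,p_2$ into halves. Each $p_jxp_j$ is a trace-zero contraction with an eigenvalue $\ge2/m$ and an eigenvalue $\le-2/m$. Both eigenprojections have $\tau_{p_j}$-trace at least $1/m$.

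We pass to these two corners. It now suffices to find $16m^2$ projections when $x$ is a trace-zero self-adjoint contraction and there are orthogonal projections $g^\pm$ with
$$\tau(g^\pm)=1/m,\qquad xg^\pm=(\gamma\pm\rho)g^\pm,\qquad\gamma\in\mathbb R,\quad\rho\ge2/m.$$

*Step 2: slicing the complement.* Put $g=g^++g^-$ and $\ell=16m$. Fix a corner $\mathcal N=qMq$ with $\tau(q)=1/(16m^2)$. All frames below are over $\mathcal N$.

By (L), write $1-g=B_1+B_2$, where the projections $B_j$ commute with $x$ and
$$\tau(B_jy)=\tfrac12\tau((1-g)y)\qquad(y\in F).$$
Slice $xB_j$ in $B_jMB_j$ as $\operatorname{diag}(x_{j,1},\dots,x_{j,8m^2-\ell})$, and put
$$b_j=\ell\gamma+\sum_kx_{j,k}\in\mathcal N.$$
By (1), $\operatorname{osc}(b_j)\le2$. Also
$$\tau(b_j)=\gamma/m+\tau(xB_j)=\tfrac12\tau(xg)+\tfrac12\tau(x(1-g))=0.$$
Lemma 7 gives
$$b_j=\sum_{i=1}^4(z_{ji}-u_{ji}z_{ji}u_{ji}^*),\qquad\|z_{ji}\|\le2.\tag{4}$$

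*Step 3: placing the corrections inside $g$.* Let $w_1,\dots,w_{8m}$ list each of the eight elements $z_{ji}/m$ exactly $m$ times. Then
$$T=\frac1\rho\bigoplus_{\nu=1}^{8m}\begin{pmatrix}0&w_\nu\\w_\nu&0\end{pmatrix}\in M_\ell(\mathcal N)$$
is a self-adjoint contraction with zero diagonal. Frames for $g^+$ and $g^-$ identify $gMg$ with $M_2(M_\ell(\mathcal N))$, and $xg$ with $\operatorname{diag}(\gamma+\rho,\gamma-\rho)$. Consider the isometries
$$V_1=\frac1{\sqrt2}\begin{pmatrix}(1+T)^{1/2}\\(1-T)^{1/2}\end{pmatrix},\qquad V_2=\frac1{\sqrt2}\begin{pmatrix}(1-T)^{1/2}\\-(1+T)^{1/2}\end{pmatrix}.$$
The projections $S_j=V_jV_j^*$ have sum $g$, and
$$V_1^*xV_1=\gamma+\rho T,\qquad V_2^*xV_2=\gamma-\rho T.$$
All $2\ell$ diagonal entries of each $S_j$ equal $1/2$. By Lemma 1 in $gMg$, we may multiply both $V_j$ on the left by a unitary commuting with $xg$ and so arrange that $\tau(S_jy)=\frac12\tau(gy)$ for $y\in F$. This does not change $V_j^*xV_j$.

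*Step 4: cancellation.* The projections $P_j=B_j+S_j$, $j=1,2$, form an $F$-balanced partition. Since $g$ commutes with $x$, we have $P_jxP_j=xB_j+S_jxS_j$.

Both $\rho T$ and $-\rho T$ are conjugate to $\bigoplus_\nu\operatorname{diag}(w_\nu,-w_\nu)$ by scalar unitary matrices. Hence $P_j$ has a frame in which $P_jxP_j$ is diagonal, with the $8m^2$ entries
$$x_{j,k},\qquad\gamma+w_\nu,\qquad\gamma-w_\nu.$$
Their sum is $b_j$. For this $j$ and each $i$, change the frame so that the $m$ entries $\gamma+z_{ji}/m$ are conjugated by $u_{ji}$. By (4), the sum of the diagonal entries becomes
$$b_j+\sum_{i=1}^4(u_{ji}z_{ji}u_{ji}^*-z_{ji})=0.$$
Lemma 2 now splits each $P_j$ into $8m^2$ balanced projections on which $x$ compresses to zero. ∎

## 7. The theorem for factors

**Proposition 10.** *Let $F=(a_1,\dots,a_d)$ be an admissible family of trace-zero self-adjoint contractions. Put $t=\sum_j|a_j|$, and suppose that*
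$$\mu:=\|a_1\|_1=\max_j\|a_j\|_1>0.$$
*There is an $F$-balanced partition $p_1,\dots,p_L$ such that*
$$p_ka_1p_k=0\ \text{ for all }k,\qquad L\max_k\|p_ktp_k\|\le2^{23}d^3.$$

*Proof.* Put $N=\lceil1/\mu\rceil\le2/\mu$. We have $\|t\|\le d$, $\tau(t)\le d\mu$ and $-t\le a_1\le t$.

*II₁ factors.* Lemma 5 gives a balanced partition $f_1,\dots,f_N$ with
$$\|f_ktf_k\|\le8d\mu,\qquad\tau_{f_k}(|f_ka_1f_k|)\ge\mu/2.$$
In $f_kMf_k$, the element $f_ka_1f_k/(8d\mu)$ is a trace-zero contraction of $L^1$-norm at least $1/(16d)$. Apply Proposition 9 in each of these corners with $m=128d$. We obtain $L=2^{19}d^2N$ projections, and $L\cdot8d\mu\le2^{23}d^3$.

*Matrices.* Here $d\le2$; if $d=1$, put $a_2=0$. Let $R=12\cdot320=3840$. By (DF), there is an orthonormal basis in which $a_1,a_2$ have zero diagonal and the diagonal entries of $t$ are at most $4\mu$.

If $n\le64NR$, use the rank-one projections of this basis. Then $n\cdot4\mu\le512R<2^{23}$.

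Otherwise, let $q$ be a sum of fewer than $NR$ of these rank-one projections, chosen so that $NR$ divides the rank of $f=1-q$. The projection $f$ is balanced, and $\tau(q)\le1/64$. Since $\tau(q|a_1|)\le4\mu\tau(q)$, Cauchy–Schwarz gives
$$\|a_1-fa_1f\|_1\le2\|qa_1\|_1\le2\sqrt{\tau(q|a_1|)\,\mu}\le\mu/2.$$
Hence $\tau_f(|fa_1f|)\ge\mu/2$. Also $\tau_f(ftf)\le3\mu$.

Lemma 5 in $fMf$ splits $f$ into balanced projections $f_1,\dots,f_N$, each of rank divisible by $R$, with
$$\|f_ktf_k\|\le4(3\mu+2\mu)=20\mu,\qquad\tau_{f_k}(|f_ka_1f_k|)\ge\mu/4.$$
Apply Proposition 6 with $r=320$ to $f_ka_1f_k/(20\mu)$ and $f_ka_2f_k$. Together with the rank-one projections making up $q$, this gives $L\le2NR$ projections. Finally, $L\cdot20\mu\le80R<2^{23}$. ∎

**Theorem 11.** *Put $C_d=2^{25d}(d!)^3$. Let $a_1,\dots,a_d$ be an admissible family of trace-zero self-adjoint contractions in a finite factor. There are a self-adjoint contraction $h$ and elements $c_j$ with $a_j=[h,c_j]$ and $\|c_j\|\le C_d-1$.*

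*Proof.* We use induction on $d$, the case $d=0$ being vacuous. We may assume that some $a_j$ is nonzero and that $a_1$ has the largest $L^1$-norm. Take the partition of Proposition 10, and put $\beta=\max_k\|p_ktp_k\|$.

In each corner, $p_ka_2p_k,\dots,p_ka_dp_k$ form an admissible family of trace-zero elements of norm at most $\beta$. By induction there are a self-adjoint contraction $h_k$ and elements $c_{jk}$ in $p_kMp_k$ with
$$p_ka_jp_k=[h_k,c_{jk}],\qquad\|c_{jk}\|\le\beta(C_{d-1}-1).$$
This also holds for $j=1$, with $c_{1k}=0$.

Since $-t\le a_j\le t$, Lemma 3 gives a single $h$ and elements $c_j$ with $a_j=[h,c_j]$ and
$$\|c_j\|\le\pi L\beta\,C_{d-1}\le\pi2^{23}d^3C_{d-1}\le C_d-1.\qquad∎$$

## 8. Proofs of the main results

**Lemma 12.** *Let $M$ be a finite von Neumann algebra, and let $a_1,\dots,a_d$ be self-adjoint contractions with zero center-valued trace. Assume that $d\le2$ or that $M$ is of type II₁. Then $a_j=[h,c_j]$ for a self-adjoint contraction $h\in M$ and elements $c_j\in M$ with $\|c_j\|\le C_d$.*

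*Proof.* The algebra $M$ is a direct product of algebras having faithful normal tracial states. Since the bound is uniform, we may assume that $M$ has such a state.

By Dixmier's approximation theorem, for each $j$ some sequence of convex combinations of unitary conjugates of $a_j$ tends to $0$ in norm. Let $M_0$ be the von Neumann algebra generated by the $a_j$ and the countably many unitaries involved. If $M$ is of type II₁, include also a unital copy of $M_{2^k}$ for every $k$.

Then $M_0$ has separable predual. It therefore has a central decomposition $\int_\Omega^\oplus M_\omega\,d\nu(\omega)$ into finite factors over a standard probability space [Ta, IV.8]. The Dixmier averages show that $a_j(\omega)$ has trace zero almost everywhere. In the type II₁ case, the matrix subalgebras show that almost every $M_\omega$ is a II₁ factor. So Theorem 11 applies in almost every fiber.

After discarding a null set and dividing $\Omega$ into countably many Borel pieces, we may assume that all fibers act on one separable Hilbert space. We may also assume that the fields $a_j(\omega)$ are Borel, and that countably many self-adjoint Borel fields $y_k(\omega)$ generate the commutants $M_\omega'$.

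Give bounded operator balls the strong-$*$ topology, in which they are Polish. Consider the tuples $(\omega,h,c_1,\dots,c_d)$ satisfying, for all $j$ and $k$,
$$h=h^*,\qquad\|h\|\le1,\qquad\|c_j\|\le C_d,$$
$$[h,y_k(\omega)]=[c_j,y_k(\omega)]=0,\qquad[h,c_j]=a_j(\omega).$$
They form a Borel set with a nonempty section over every $\omega$. The Jankov–von Neumann selection theorem gives a $\nu$-measurable choice of $(h,c_1,\dots,c_d)$. Its direct integral is the required tuple. ∎

**Proof of Theorems A and B.** Normalize each nonzero element to have norm one, and apply Lemma 12 to the real and imaginary parts. This gives the representations $[h,c]$, with constant $2C_2=2^{54}$ in Theorem A and $2C_{2d}=K_d$ in Theorem B.

For the unitary form, put
$$u=(h-\mathrm i)(h+\mathrm i)^{-1}=1-2\mathrm i(h+\mathrm i)^{-1},\qquad c'=\frac1{2\mathrm i}(h+\mathrm i)c(h+\mathrm i).$$
Then $u$ is unitary and $[u,c']=[h,c]$. Since $\|h+\mathrm i\|^2\le2$, we have $\|c'\|\le\|c\|$. With $x=c'u$ we obtain $[h,c]=uxu^*-x$. The unitary $u$ depends only on $h$, so it is common to all the elements. ∎

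**Proof of Corollary C.** The sum telescopes:
$$\sum_{k=0}^{n-1}u^kau^{-k}=u^nxu^{-n}-x.$$
For the second statement, divide $[-1,1]$ into $n$ disjoint intervals of length $2/n$, with midpoints $\lambda_k$. Let $p_k$ be the corresponding spectral projections of $h$, some of which may be zero. Then $p_kap_k=[(h-\lambda_k)p_k,\,p_kcp_k]$ has norm at most $2\|c\|/n$. ∎

## 9. Limits of the results

**The rate $1/n$ is optimal.** Let $e$ be a projection of trace $1/(2n)$ in a finite factor, and let $a=e-\tau(e)$. Every average of $n$ unitary conjugates of $e$ has norm at least $1/n$. So the corresponding average of $a$ has norm at least $1/(2n)$. If $p_1+\dots+p_n=1$, then $\sum_kep_ke=e$, so $\|p_kep_k\|=\|ep_ke\|\ge1/n$ for some $k$. For this $k$, $\|p_kap_k\|\ge1/(2n)$.

**Both factors cannot always be normal.** By Laffey's theorem [La], two complex matrices whose commutator has rank at most one are simultaneously triangularizable, and hence unitarily so. Normal triangular matrices are diagonal. Thus the matrix unit $e_{12}$ is not a commutator of two normal matrices.

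**Theorem B fails in every $M_n$ with $n\ge2$.** Suppose $e_{12}$ and $e_{11}-e_{22}$ were commutators with a common normal factor. Both would have zero diagonal in an orthonormal eigenbasis of that factor. Every vector $\xi$ of this basis would satisfy $\xi_2\bar\xi_1=0$ and $|\xi_1|=|\xi_2|$, so $\xi_1=\xi_2=0$. Such vectors cannot span $\mathbb C^n$.

**The constant in Theorem B must grow at least like $\sqrt d$.** Let $k$ be even, and embed $M_k$ unitally in a II₁ factor. Let $w$ run over the $k^2$ Weyl (clock and shift) unitaries of $M_k$. Averaging over conjugation by these unitaries is the trace-preserving conditional expectation $E$ onto the relative commutant of $M_k$.

Suppose a constant $K$ works for the $d=k^2-1$ traceless ones. The proof of Corollary C gives a projection $p$ with $\tau(p)\ge1/n$ and $\|pwp\|\le2K/n$ for all $w\ne1$. Then
$$\tau(p)^2\le\tau(pE(p))=\frac1{k^2}\sum_w\tau(pwpw^*)\le\tau(p)\Big(\frac1{k^2}+\frac{4K^2}{n^2}\Big).$$
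Taking $n=k^2/2$ gives $K\ge k/4$. We do not determine the true order of growth in $d$.
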